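# Squeezed States, Surface States, and the Classification of D-brane Projectors in Vacuum String Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In vacuum string field theory D-branes are projectors of the open string star algebra, and the sliver has rank one because its wavefunctional factors into left and right halves. We solve the projector equation for all squeezed states that obey the reality condition, singular ones included, and find that the rank is always one or infinite. For surface states the answer is geometric. The state defined by an odd map $f$ is a projector if and only if the imaginary axis lies in the closure of the image of the unit disk, and it has rank one if and only if $f(i)=\infty$. No boundary regularity is assumed. On each such projector with a nonempty surface we construct solutions for any number of parallel D-$p$-branes at arbitrary positions, and we prove that their tensions add.

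## 1 Introduction and summary

Vacuum string field theory describes D-branes as solitons of the tachyon vacuum. The matter part of its field equation is $\Psi*\Psi=\Psi$, where $*$ is Witten's product [1, 2]. Rastelli, Sen and Zwiebach [3] found numerically that the sliver wavefunctional factors into functionals of the two halves of the string. They interpreted the sliver as a projector of rank one and built multiple D-branes as projectors of higher rank. Gross and Taylor [4] reached similar conclusions independently. The factorization was later derived analytically [5], and the construction was extended to general boundary conformal field theories (BCFTs) [6].

The natural next question is which states can play the role of the sliver. Gaiotto, Rastelli, Sen and Zwiebach [7] argued that a surface state is a rank-one projector whenever its boundary reaches the string midpoint. Their general argument uses a claim about pinching surfaces that is stated without proof. Schnabl [8] treated the butterfly states by another method. Bars and Matsuo [9] found the nondegenerate Gaussian projectors of the Moyal formulation.

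Complete lists are known for states that commute with $K_1^2$, where $K_1=L_1+L_{-1}$ [10, 11]. In that sector the identity is the only surface state projector whose boundary avoids the midpoint. A projector of a different type, partly glued like the identity, arises as a product of flag states in the work of Erler and Maccaferri [12]. To our knowledge no necessary and sufficient condition has been given for general surface states.

In this paper we give such a condition. Let $f$ be the odd univalent map that defines a real surface state, and let $G$ be the image of the unit disk. Exactly one of the following holds.

1. The imaginary axis lies in $G$, that is, $f(i)=\infty$. The state is a projector of rank one, and its wavefunctional factors.
2. The imaginary axis lies in $\overline G$ but not in $G$. The state is a projector of infinite rank.
3. The imaginary axis leaves $\overline G$. The state is not a projector.

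This holds for both Neumann and Dirichlet coordinates, so it covers D-branes of every dimension. The projector criterion also extends to a general BCFT. Case 1 proves the statement of [7] for real states without the pinching claim. Cases 2 and 3 supply the converse.

The main difficulty is that projectors are singular states, for which the matrix inverse in the usual product formula need not be bounded. We describe squeezed states by quadratic forms that may take the value $+\infty$. The star square then becomes a sum of two such forms, and the regulator can be removed in complete generality.

The paper is organized as follows. Section 2 reviews the star product and introduces the regulator. Section 3 classifies squeezed projectors, and section 4 proves the geometric criterion. Section 5 constructs multiple D-branes. Section 6 discusses the results and their limits.

## 2 Review of the matter star product

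We adopt the framework of [2, 3]. All solutions share one ghost factor, the matter part obeys $\Psi*\Psi=\Psi$, and the tension is proportional to the BPZ product $\langle\Psi,\Psi\rangle$. The product factorizes over the coordinates, so we work with one spacelike coordinate. The time coordinate involves the same matrices.

### 2.1 The product in half-string variables

Write $x(\sigma)=x_0+\sqrt2\sum_n x_n\cos n\sigma$. For a coordinate along the brane, let $H$ be the real Hilbert space of such functions modulo constants, with $\|x\|^2=\sum_n nx_n^2$. For a transverse coordinate we keep $x_0$ and add $\mu x_0^2$ to the squared norm, with any $\mu>0$. The oscillator vacuum has wavefunctional $e^{-\|x\|^2/2}$.

The twist $C:\sigma\to\pi-\sigma$ splits $H=E\oplus O$ into even and odd functions. For $o\in O$, let $jo\in E$ be the even function that agrees with $o$ on the left half of the string. The map $j$ is bounded. Indeed, the harmonic extension of $o$ to the half disk vanishes on the symmetry axis, so its even reflection extends $jo$ with the same Dirichlet energy.

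We identify half-strings with even functions. The halves of $x=e+o$ are then
$$x^L=e+jo,\qquad x^R=e-jo .$$
The product glues $x_1^L=x^L$, $x_1^R=x_2^L$ and $x_2^R=x^R$. The three-string vertex is the oscillator form of these conditions [13]. They are solved by
$$o=o_1+o_2,\qquad e_1=e+jo_2,\qquad e_2=e-jo_1 .$$

Following the idea behind the Moyal formulation [14], we Fourier transform $e$ to $p$ and put $v=(p,o)\in H$. The product becomes
$$(\Psi_1*\Psi_2)(v)=\int_{v_1+v_2=v}e^{i\omega(v_1,v_2)}\,\Psi_1(v_1)\Psi_2(v_2), \tag{2.1}$$
$$\omega(v,v')=\langle v,Jv'\rangle,\qquad J(p,o)=(jo,-j^Tp).$$
The operator $J$ is bounded and antisymmetric. The BPZ product is $(\Psi_1*\Psi_2)(0)$, and the reality condition is $\Psi(-v)=\overline{\Psi(v)}$.

The fields $W_a(v)=\delta(v-a)$, $a\in H$, are the exponentials of half-string positions and momenta. They satisfy
$$(W_a*\Psi)(v)=e^{i\omega(a,v)}\Psi(v-a),\qquad(\Psi*W_a)(v)=e^{-i\omega(a,v)}\Psi(v-a), \tag{2.2}$$
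and $W_a*W_b=e^{i\omega(a,b)}W_{a+b}$. We also write $\Psi^\eta(v)=e^{i\langle\eta,v\rangle}\Psi(v)$. The map $\Psi\to\Psi^\eta$ is an automorphism of (2.1).

### 2.2 Squeezed states and the regulator

For a real symmetric $T$ with $\|T\|\le1$, the spectral theorem defines
$$Q_T(v)=\Big\langle v,\frac{1-T}{1+T}\,v\Big\rangle\in[0,\infty].$$
These are exactly the closed (lower semicontinuous) nonnegative quadratic forms on $H$ [15]. The domain $\operatorname{dom}Q$, on which $Q$ is finite, need not be dense. The dual form is
$$Q^*(v)=\sup_w\,[\,2\langle v,w\rangle-Q(w)\,],\qquad Q_T^*=Q_{-T}.$$

By a *real squeezed state* we mean $\exp(-\frac12a^\dagger Sa^\dagger)|0\rangle$ with $S$ complex symmetric, $\|S\|\le1$ and $CSC=\bar S$. The Fourier transform multiplies the even oscillators by $\pm i$. It therefore turns $S$ into a real symmetric contraction $T$, and the state becomes
$$\Psi(v)=e^{-Q(v)/2},\qquad Q=Q_T .$$

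The Fock components of a state $\Phi$ are encoded in the Taylor coefficients of its generating function $\int dv\,e^{-\|v\|^2/2+\langle\beta,v\rangle}\Phi(v)$. For a closed quadratic function $F\ge0$, possibly inhomogeneous, the symbol $e^{-F/2}$ will denote the state with generating function
$$e^{m(\beta)/2},\qquad m(\beta)=\sup_v\,[\,2\langle\beta,v\rangle-\|v\|^2-F(v)\,]. \tag{2.3}$$
This is the Gaussian integral with its determinant removed. It is the zero state if $F\equiv\infty$.

We say that states converge if their generating functions converge locally uniformly on every finite-dimensional complex subspace. All Fock components then converge. The operations (2.2) and $\Phi\to\Phi^\eta$ act by shifting $\beta$ and multiplying by exponentials, so they commute with limits.

A *regulator* is a family of real symmetric operators $R_\epsilon\ge0$ that commute with $C$, satisfy $\|R_\epsilon\|<1$, and tend strongly to $1$. It replaces $S$ by $R_\epsilon SR_\epsilon$. Examples are $e^{-\epsilon L_0}$ at zero momentum, and $1-\epsilon$ times a growing mode cutoff.

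The regulated form $Q_\epsilon$ is bounded above and below by positive multiples of $\|v\|^2$. The Gaussian integrals in (2.1) are then unambiguous, apart from a determinant that is independent of all sources. We remove it by dividing every product by the vacuum component of $\Psi_\epsilon*\Psi_\epsilon$. This amounts to the normalization of the sliver in [3]. Products of singular states are defined as limits of regulated products.

**Lemma 1.** *For every regulator:*

*(a) $Q_\epsilon(v)\to Q(v)$ for every $v\in H$, and $\liminf Q_\epsilon(v_\epsilon)\ge Q(v)$ whenever $v_\epsilon\to v$ weakly. The same holds for $Q^*$.*

*(b) For $a,b\in H$, let $F_\epsilon(v)=\frac12Q_\epsilon(v-a)+\frac12Q_\epsilon^*(Jv+b)$, and define $F$ in the same way from $Q$. Then $e^{-F_\epsilon/2}\to e^{-F/2}$.*

*Proof.* (a) We use
$$\|v\|^2+Q_T(v)=\sup_w\,[\,4\langle w,v\rangle-2\langle w,(1+T)w\rangle\,].$$
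Since $R^2\le R$, we have
$$\langle w,(1+RTR)w\rangle\ge\langle Rw,(1+T)Rw\rangle+\langle w,(1-R)w\rangle .$$
Write $\langle w,v\rangle=\langle Rw,v\rangle+\langle w,(1-R)v\rangle$ and maximize the two parts separately. This gives
$$Q_\epsilon(v)\le Q(v)+2\langle v,(1-R_\epsilon)v\rangle .$$
Replacing $T$ by $-T$ gives the same bound for $Q^*$. If $v_\epsilon\to v$ weakly, then for every $w$
$$\liminf Q_\epsilon(v_\epsilon)\ge\liminf\,[\,2\langle w,v_\epsilon\rangle-Q_\epsilon^*(w)\,]\ge2\langle w,v\rangle-Q^*(w).$$
The supremum of the right side over $w$ is $Q(v)$. The argument for $Q^*$ is identical.

(b) The functions $F_\epsilon$ inherit both properties in (a). Fix a real $\beta$. Pointwise convergence gives $\liminf m_\epsilon(\beta)\ge m(\beta)$. Along any sequence on which $m_\epsilon(\beta)$ is bounded below, the maximizers in (2.3) are bounded. Passing to a weak limit gives $\limsup m_\epsilon(\beta)\le m(\beta)$.

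Each $m_\epsilon$ is a quadratic polynomial,
$$m_\epsilon(\beta)=m_\epsilon(0)+2\langle\beta,v_\epsilon\rangle+\langle\beta,M_\epsilon\beta\rangle . \tag{2.4}$$
Here $v_\epsilon$ is the maximizer at $\beta=0$, so $\|v_\epsilon\|^2\le-m_\epsilon(0)$. The operator $M_\epsilon$ is independent of $a,b$ and obeys $0\le M_\epsilon\le1$. If $F\not\equiv\infty$, the coefficients converge on each finite-dimensional subspace. If $F\equiv\infty$, then $m_\epsilon(0)\to-\infty$, and the bounds show that $\operatorname{Re}m_\epsilon\to-\infty$ uniformly for bounded complex $\beta$. ∎

Property (a) is a case of Mosco convergence [15].

## 3 Squeezed state projectors

### 3.1 Computing the star square

Everything in this section follows from one integral, the product $\Psi_\epsilon^\eta*W_a*\Psi_\epsilon^{-\eta}$. Give the two Gaussians the arguments $\frac12(v-a)\pm w$. By (2.1) and (2.2) the integrand is
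$$\exp\Big(-\tfrac14Q_\epsilon(v-a)-Q_\epsilon(w)+i\langle w,J(v+a)+2\eta\rangle\Big).$$
Integration over $w$ gives
$$\Psi_\epsilon^\eta*W_a*\Psi_\epsilon^{-\eta}=\exp\Big(-\tfrac14Q_\epsilon(v-a)-\tfrac14Q_\epsilon^*\big(J(v+a)+2\eta\big)\Big). \tag{3.1}$$
By Lemma 1, **this formula remains true in the limit, with $\epsilon$ erased, for every regulator.**

A projector of rank $r$ compresses an irreducible operator algebra to a space of dimension $r^2$. We therefore define the rank by taking $r^2$ to be the dimension of the span of the states $\Psi*W_a*\Psi$. For $r=1$ this is the test used in [7].

**Theorem 1.** *The star square of any real squeezed state exists and is independent of the regulator. It is the squeezed state with form $\frac12(Q+Q^*\circ J)$. The state is a projector if and only if*
$$Q^*(Jv)=Q(v)\qquad\text{for all }v\in\operatorname{dom}Q. \tag{3.2}$$
*A projector has rank one if this equality holds for all $v\in H$. Otherwise it has infinite rank.*

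*Proof.* Put $a=\eta=0$ in (3.1). A sum of closed forms is closed, and a closed form is determined by its generating function. This gives the square. Outside $\operatorname{dom}Q$ both $Q$ and $\frac12(Q+Q^*\circ J)$ are infinite, so the projector equation is (3.2).

Suppose $Q^*\circ J=Q$ everywhere. The parallelogram law, which also holds for infinite values, turns (3.1) into
$$\Psi*W_a*\Psi=e^{-Q(a)/2}\,\Psi . \tag{3.3}$$
The rank is then one.

Otherwise there is an $a\notin\operatorname{dom}Q$ with $Q^*(Ja)<\infty$. The exponent of $\Psi*W_a*\Psi$ is finite at $v=a$, so this state is nonzero. The maximizer $v_*$ in (2.3) at $\beta=0$ lies in $a+\operatorname{dom}Q$, so $v_*\neq0$. By scaling, the generating functions of $\Psi*W_{ta}*\Psi$, $t\in\mathbb R$, have a common quadratic part and the distinct linear parts $t\langle\beta,v_*\rangle$. These states are linearly independent. ∎

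Condition (3.2) can be solved explicitly. Let $\mathcal H_Q$ be the completion of $\operatorname{dom}Q$ in the seminorm $\sqrt Q$. Then $Q^*(Jv)$ is the squared norm of the functional $\omega(\cdot,v)$ on $\mathcal H_Q$. So (3.2) says that
$$\omega(v,v')=\langle v,Iv'\rangle_{\mathcal H_Q}$$
for an isometry $I$. Antisymmetry of $\omega$ then gives $I^2=-1$. Thus *real squeezed projectors correspond exactly to closed forms for which $\omega$ is a Kähler form on $\mathcal H_Q$.*

This is the purity condition for quasi-free states [16], imposed only on $\operatorname{dom}Q$. For nondegenerate Gaussians in finitely many modes it reduces to the condition of [9].

We can check the formula against the known spectrum of the vertex [17]. In the coordinate $\arctan\xi$ the half disk is a half strip of width $\pi/2$. Even and odd modes of wave number $\kappa>0$ have energies proportional to $\kappa\tanh(\pi\kappa/4)$ and $\kappa\coth(\pi\kappa/4)$. Hence $|J|=\tanh(\pi\kappa/4)$. The square of the vacuum then has
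$$T=\frac{1-|J|^2}{3+|J|^2}=\frac1{1+2\cosh(\pi\kappa/2)},$$
which reproduces the Neumann matrix $V^{11}$. The sliver has $T=e^{-\pi\kappa/2}$, or $Q(v)=\langle v,|J|v\rangle$, and it obeys (3.2) everywhere.

### 3.2 Twist even states

Suppose $S$ commutes with $C$. The position wavefunctional is $\exp(-\frac12A(e)-\frac12B(o))$, with closed forms $A$ on $E$ and $B$ on $O$. Then
$$Q(p,o)=A^*(p)+B(o),\qquad Q^*(J(p,o))=B^*(j^Tp)+A(jo). \tag{3.4}$$
We claim that (3.2) is equivalent to the following two conditions.

- **(P1)** $B(o)=A(jo)$ for all $o\in\operatorname{dom}B$.
- **(P2)** $j(\operatorname{dom}B)$ is dense in $\operatorname{dom}A$ in the seminorm $\sqrt A$.

By (3.4), condition (3.2) consists of (P1) and the equation $B^*(j^Tp)=A^*(p)$ on $\operatorname{dom}A^*$. Let $\mathcal H_A$ be the completion of $\operatorname{dom}A$. Each $p\in\operatorname{dom}A^*$ is represented by a vector $\hat p\in\mathcal H_A$ with $\|\hat p\|^2=A^*(p)$. These vectors are dense, by the spectral theorem.

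Given (P1), $B^*(j^Tp)$ is the squared norm of the projection of $\hat p$ onto the closure of $j(\operatorname{dom}B)$. The second equation therefore says that this closure is all of $\mathcal H_A$, which is (P2).

For a projector, the parallelogram law now gives
$$A(e)+B(o)=\begin{cases}\frac12A(x^L)+\frac12A(x^R),&o\in\operatorname{dom}B,\\ \infty,&\text{otherwise.}\end{cases} \tag{3.5}$$
The wavefunctional is thus a left factor times a right factor, subject to a constraint on $x^L-x^R$. It factors completely exactly when $B=A\circ j$ on all of $O$.

## 4 Surface states, half-strings and projectors

### 4.1 The wavefunctional of a surface state

A surface state is given by a univalent map $f$ of the unit disk with real Taylor coefficients, normalized by $f(0)=f''(0)=0$ and $f'(0)>0$. For a Neumann coordinate it is the squeezed state with matrix [7, 18]
$$V^f_{mn}=(-1)^{m+n+1}\sqrt{mn}\,c_{mn},\qquad \log\frac{f(\xi)-f(\xi')}{\xi-\xi'}=\sum_{m,n\ge0}c_{mn}\xi^m\xi'^n .$$
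The state is real exactly when $f$ is odd [11], and we assume this from now on.

The image $G$ of the disk is symmetric in both axes. It meets them in the segments $(-\rho,\rho)$ and $i(-\tau,\tau)$, where $\rho,\tau\in(0,\infty]$. The statement $f(i)=\infty$ means $\tau=\infty$.

Let $\Omega$ be the open first quadrant and $\Delta$ the quarter disk in it. Put
$$U=f(\Delta)=G\cap\Omega,\qquad K=\Omega\setminus U .$$
The set $U$ is open and connected. The set $K$ is one half of the surface with its coordinate patch removed. We write $\mathcal E_X(u)=\frac2\pi\int_X|\nabla u|^2$. Boundary values are Sobolev traces.

**Lemma 2.** *Let $u$ have finite energy on $\Omega$ and $h$ have finite energy on $\Delta$. Suppose $u\circ f$ and $h$ agree on the circular arc of $\Delta$. Then $u$ may be replaced on $U$ by $h\circ f^{-1}$. The new function has finite energy. Its gradient on $K$ and its traces on $(\rho,\infty)$ and $i(\tau,\infty)$ are those of $u$.*

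*Proof.* Reflect $h-u\circ f$ evenly in both axes. The result has zero trace on the unit circle, so it is an $H^1$ limit of smooth functions with compact support in the disk. Transplant these by $f$ and extend them by zero. They are Cauchy in energy, by conformal invariance, and they converge in $L^2$ near the origin. By the Poincaré inequality they converge in $H^1_{\rm loc}(\mathbb C)$. Each vanishes near the complement of $G$. Adding their limit to $u$ gives the claim. ∎

In the Neumann case let $\mathcal V$ be the space of finite-energy functions on $\Omega$. In the Dirichlet case we also require them to vanish on $(\rho,\infty)$. Let $\mathcal V_0\subset\mathcal V$ consist of the functions that vanish on the positive imaginary axis.

The values of $u\circ f$ on the arc define an even function $e(u)\in E$. If $u$ vanishes on $i(0,\tau)$, they also define an odd function $o(u)\in O$, with $jo(u)=e(u)$. The classical action on the surface has the even and odd parts
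$$A(e)=\min_{u\in\mathcal V,\ e(u)=e}\mathcal E_K(u),\qquad B(o)=\min_{u\in\mathcal V_0,\ o(u)=o}\mathcal E_K(u). \tag{4.1}$$
The value is $\infty$ if there is no such $u$.

The harmonic extension of $e$ to $\Delta$ has energy $\sum ne_n^2$. By Lemma 2, $\|e\|^2+A(e)$ is therefore the minimum of $\mathcal E_\Omega(u)$ over the same functions, plus $\mu e_0^2$ in the Dirichlet case. This is the squared quotient norm of a Hilbert space. Hence $A$ is closed and its minimum is attained. The same argument applies to $B$.

In the Dirichlet case (4.1) defines the surface state. In the Neumann case we must check that it agrees with $V^f$. This is a classical type of calculation [19]. For a vector $\beta$ with finitely many components $\beta_n$ in the orthonormal mode basis,
$$\langle\beta,(1+A\oplus B)^{-1}\beta\rangle=\sup_u\Big[2\langle\beta,x(u)\rangle-\frac1{2\pi}\int_{\mathbb C}|\nabla u|^2\Big].$$
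Here $u$ is even under complex conjugation, and $x(u)$ is the trace of $u\circ f$ on the unit circle.

Take the trace on $|\xi|=r<1$ instead. As $r\to1$, this changes the linear functional by an amount that tends to zero in norm. The supremum is now the self-energy $-\iint\log|z-z'|$ of the charge density $\sum_n\sqrt n\,\beta_n\cos n\sigma/(\sqrt2\pi)$ on the curve $f(re^{i\sigma})$. Up to a constant, the kernel is
$$\sum_{n\ge1}\frac{\cos n(\sigma-\sigma')}n-\operatorname{Re}\sum_{m,n} c_{mn}r^{m+n}e^{i(m\sigma+n\sigma')}.$$
Integrating and letting $r\to1$ gives $\frac12\langle\beta,(1+V^f)\beta\rangle$. Thus $A\oplus B=Q_{V^f}$, as required.

### 4.2 A lemma on small circles

Let $\psi$ have finite energy on $\Omega$. Let $\operatorname{osc}(r)$ be its oscillation on the arc $\{|z-z_0|=r\}\cap\Omega$, for small $r$. The Cauchy–Schwarz inequality gives
$$\int_0^\delta\operatorname{osc}(r)^2\,\frac{dr}r\le2\pi\int_{\Omega\cap\{|z-z_0|<\delta\}}|\nabla\psi|^2 . \tag{4.2}$$
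A connected open set with $z_0$ in its closure meets every sufficiently small circle about $z_0$. This is why no regularity of the boundary will be needed.

**Lemma 3.** *(a) Let $z_0\in\Omega$ lie in the closures of two connected open subsets of $\Omega$. Then $\psi$ cannot take different constant values on these sets near $z_0$.*

*(b) If $\psi=0$ on $U$ and $i\mathbb R\subset\overline G$, then $\psi$ vanishes on the positive imaginary axis.*

*Proof.* In (a), different values would bound $\operatorname{osc}(r)$ from below, and (4.2) would diverge.

In (b), every $z_0=it$ with $t>0$ lies in $\overline U$. Thus $|\psi|\le\operatorname{osc}(r)$ on almost every small half circle about $z_0$. The mean of $\psi^2$ over the half disk of radius $\delta$ is then at most twice the left side of (4.2), which tends to zero with $\delta$. At almost every boundary point the trace is the limit of the means of $\psi$ over half disks [20]. ∎

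### 4.3 The projector criterion

**Theorem 2.** *In both the Neumann and the Dirichlet case, the surface state of an odd map $f$ is a projector if and only if $i\mathbb R\subset\overline G$. If $f(i)=\infty$, it has rank one and its wavefunctional factors into left and right halves. Every other such projector has infinite rank and does not factor.*

The proof has four steps:

(1) The criterion implies (P1).

(2) The criterion implies (P2).

(3) If the criterion fails, so does (P1).

(4) The value of $f(i)$ determines the rank.

In the Neumann case $e(u)$ is defined modulo constants. We add a constant to $u$ whenever this is needed to apply Lemma 2.

**Step (1).** The inequality $A(jo)\le B(o)$ is clear from (4.1). Let $B(o)<\infty$. Choose minimizers $u_0$ for $B(o)$ and $u$ for $A(jo)$. By Lemma 2 we may take $u=u_0$ on $U$. Lemma 3(b), applied to $u-u_0$, shows that $u\in\mathcal V_0$. Since $o(u)=o$, we get $B(o)\le\mathcal E_K(u)=A(jo)$.

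**Step (2).** For $u\in\mathcal V$ and $u_0\in\mathcal V_0$ we have
$$A\big(e(u)-jo(u_0)\big)\le\mathcal E_K(u-u_0).$$
It therefore suffices to show that a vector field $X\in L^2(K)$ orthogonal to all gradients from $\mathcal V_0$ is orthogonal to all gradients from $\mathcal V$.

Extend $X$ by zero to $\Omega$. It is divergence free, so $X=(\partial_2\psi,-\partial_1\psi)$ for a function $\psi$ of finite energy. Since $U$ is connected, we may take $\psi=0$ on $U$. Then $\psi$ vanishes on $(0,\rho)$. By Lemma 3(b) it also vanishes on the imaginary axis.

In the Neumann case, test functions supported near the real axis show that $\psi$ is constant along $(0,\infty)$. So $\psi$ vanishes on the whole boundary. The same is true in the Dirichlet case if $\rho=\infty$. After a conformal map to the disk, $\psi$ is a limit in energy of smooth functions with compact support. Hence $\int X\cdot\nabla u=0$ for every $u\in\mathcal V$.

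In the remaining Dirichlet case, map $\Omega$ to a strip by $\log(z^2-\rho^2)$. Then $u$ vanishes on one side of the strip and $\psi$ on the other. By the Poincaré inequality both lie in $H^1$ of the strip. Each can be approximated by smooth functions of bounded support that vanish near its own side. Stokes' theorem again gives $\int X\cdot\nabla u=0$.

**Step (3).** Suppose $it\notin\overline U$ for some $t>0$. A half disk about $it$ lies in a component $Y$ of $\Omega\setminus\overline U$. Since $\Omega$ is connected, $Y$ has a boundary point $z_0\in\Omega$, and $z_0\in\overline U$.

Choose $u\in C_c^\infty(\Omega)$ equal to $1$ near $z_0$, and put $o=o(u)$. Let $u_0$ be a minimizer for $B(o)$. By Lemma 2 we may take $u_0=u$ on $U$.

If (P1) held, $u_0$ would also be a minimizer for $A(jo)$. It would be harmonic in $Y$, with zero normal derivative on the axis near $it$. It also vanishes there. Its even and odd reflections would both be harmonic, which forces $u_0=0$ on $Y$. But $u_0=1$ on $U$ near $z_0$. This contradicts Lemma 3(a).

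**Step (4).** First let $\tau=\infty$, and suppose $A(jo)<\infty$. Replace a minimizer on $U$ by the harmonic extension of $o$, using Lemma 2. The result vanishes on $i(0,\tau)$, which is the whole positive imaginary axis. Thus $B=A\circ j$ on all of $O$, and the wavefunctional factors by (3.5).

We next show that $j(\operatorname{dom}B)$ is dense in $\operatorname{dom}A$ in the stronger norm $(\|e\|^2+A(e))^{1/2}$. Any $u\in\mathcal V$ can be approximated in energy, and locally in $L^2$, by functions of bounded support. To do so, truncate its values and multiply by a logarithmic cutoff between $|z|=n$ and $|z|=n^2$.

For such a function $u$, choose $\theta\in C_c^\infty(G)$ equal to $1$ on the part of the imaginary axis that meets its support. Then $(1-\theta)u\in\mathcal V_0$ has the same values on the arc as $u$. This proves the density, and therefore
$$B^*(j^Tp)=\sup_{e\in j(\operatorname{dom}B)}[\,2\langle p,e\rangle-A(e)\,]=A^*(p)\qquad\text{for all }p .$$
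By (3.4) and Theorem 1 the rank is one.

Now let $\tau<\infty$ and $i\mathbb R\subset\overline G$. Take a smooth $u$ supported in a small disk about $2i\tau$, with $u(2i\tau)\ne0$. It vanishes on $i(0,\tau)$, so $o=o(u)$ is defined and $A(jo)<\infty$.

If $B(o)$ were finite, Lemma 2 would give a function $u_0\in\mathcal V_0$ equal to $u$ on $U$. Lemma 3(b) would then make $u$ vanish on the axis, which is false. So $B(o)=\infty$ while $A(jo)<\infty$. The wavefunctional does not factor, and Theorem 1 gives infinite rank. ∎

### 4.4 Surface states in a general BCFT

The Fock components of a surface state in any BCFT are polynomials in the Taylor coefficients of $f$, once we set $f'(0)=1$. The regulator $e^{-\epsilon L_0}$ replaces $f(\xi)$ by $e^\epsilon f(e^{-\epsilon}\xi)$, which is analytic beyond the unit circle.

For such maps we use the gluing theorem [18]. It states that the product of two surface states is a constant times the state of the glued surface. The glued map $g_\epsilon$ does not depend on the BCFT, and the constant is $1$ when the total central charge vanishes.

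We can therefore find $g_\epsilon$ from a single Neumann boson. By Theorems 1 and 2, the entries of $V^{g_\epsilon}$ converge, and the limit is $V^f$ exactly when $i\mathbb R\subset\overline G$. The first row determines the map, through
$$\frac1{g(\xi)}=\frac1\xi-\sum_{n\ge1}c_{1n}\xi^n .$$
Thus the Taylor coefficients of $g_\epsilon$ always converge, and they converge to those of $f$ exactly when the criterion holds.

**Corollary.** *With the regulator $e^{-\epsilon L_0}$, the condition $i\mathbb R\subset\overline G$ is sufficient for a real surface state to be a projector in every BCFT. It is also necessary in every BCFT with $c\neq0$, and in the combined matter and ghost theory.*

For necessity it is enough that the state determine $f$. It does, because the one-point function of the stress tensor is $c/12$ times the Schwarzian derivative of $f$. In the combined theory we use the matter stress tensor.

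### 4.5 Projectors whose boundary avoids the midpoint

For $0<\sigma_0\le\pi/2$ and $0\le\alpha\le2$, define
$$y(\xi)=\frac{2\xi\sin\sigma_0}{\sqrt{1-2\xi^2\cos2\sigma_0+\xi^4}},\qquad f(\xi)=\frac1\alpha\sin\Big(\frac\alpha2\arcsin y(\xi)\Big),$$
with $\alpha=0$ understood as a limit. We have
$$4\sin^2\sigma_0/y^2=\xi^2+\xi^{-2}-2\cos2\sigma_0 .$$
So $y$ maps the disk univalently onto the plane minus the slits $\pm[1,\infty)$ and $\pm i[\tan\sigma_0,\infty)$. The remaining maps are univalent and send the imaginary axis onto itself. The criterion therefore holds.

At $\sigma_0=\pi/2$ these are the generalized butterflies of [7], including the sliver. As $\sigma_0\to0$ they tend, after rescaling $f$, to the identity. In between,
$$f(i)=\frac i\alpha\sinh\Big(\frac\alpha2\operatorname{arcsinh}\tan\sigma_0\Big)$$
is finite. The two halves of the string are glued to each other on $\sigma_0<\sigma<\pi/2$, and the rank is infinite. This is the type of gluing that occurs in [12].

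By contrast, $f=\xi/\sqrt{1-\xi^2}$ violates the criterion. This agrees with the finding of [8] that the wrong-sign butterfly is not a projector.

## 5 Multiple D-brane solutions

### 5.1 Construction of higher rank projectors

Let $\Psi$ be any real squeezed projector with $\mathcal H_Q\ne0$.

This includes every surface state projector for which $K$ has nonempty interior. To see this, take a component $Y$ of $\Omega\setminus\overline U$ and two distinct points of $\partial Y\cap\Omega$. Choose $u\in C_c^\infty(\Omega)$ equal to $0$ near one point and $1$ near the other. By Lemmas 2 and 3(a), a minimizer for $B(o(u))$ cannot be constant on $Y$. Hence $0<B(o(u))<\infty$.

For $a,b\in\operatorname{dom}Q$ orthogonal to the null vectors of $Q$, define
$$\Pi_{ab}=W_a*\Psi*W_{-b},$$
and let $\mathcal A$ be the span of these states. They are regulated by replacing $\Psi$ with $\Psi_\epsilon$.

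The $\Pi_{ab}$ are linearly independent. Their generating functions share the quadratic part $M=(1+Q)^{-1}$, and their linear parts are
$$\langle\beta,(1-M)(a-b)-iMJ(a+b)\rangle .$$
The real part determines $a-b$. The imaginary part determines $\omega(\cdot,a+b)$ on $\operatorname{dom}Q$, and hence $a+b$ by (3.2).

For $a\in\operatorname{dom}Q$, the exponent in (3.1) at $\eta=0$ is finite only on $\operatorname{dom}Q$, where (3.2) applies. So (3.3) holds for such $a$, whatever the rank of $\Psi$. It gives
$$\Pi_{ab}*\Pi_{a'b'}=\langle b|a'\rangle\,\Pi_{ab'},\qquad\langle b|a\rangle\equiv e^{-i\omega(b,a)-Q(a-b)/2}. \tag{5.1}$$
By the Kähler property, $\langle b|a\rangle$ is the overlap of two normalized coherent states in the Fock space over $\mathcal H_Q$. This is the half-string Fock space of $\Psi$.

To compute BPZ products, evaluate (3.1) at $v=-a$, with $b$ in place of $a$. By Lemma 1(a) and (3.2),
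$$\frac{(W_a*\Psi_\epsilon*W_b*\Psi_\epsilon)(0)}{\langle\Psi_\epsilon,\Psi_\epsilon\rangle}=e^{-\frac14Q_\epsilon(a+b)-\frac14Q_\epsilon^*(J(b-a))}\longrightarrow e^{-\frac12Q(a)-\frac12Q(b)} .$$
Using cyclicity of the BPZ product, we obtain
$$\frac{\langle\Pi_{ab},\Pi_{a'b'}\rangle}{\langle\Psi,\Psi\rangle}=\langle b|a'\rangle\langle b'|a\rangle . \tag{5.2}$$

Coherent states with distinct labels are linearly independent. Equations (5.1) and (5.2) thus show that $\Pi_{ab}\mapsto|a\rangle\langle b|$ is an isomorphism of algebras. It carries the reality condition to hermiticity, and the normalized BPZ product to the trace of a product. We have proved the following.

**Theorem 3.** *The real solutions of $P*P=P$ in $\mathcal A$ are exactly the orthogonal projectors onto finite-dimensional subspaces of the span of the coherent states. A subspace of dimension $N$ gives $N$ times the tension of $\Psi$. Every $N$ occurs.*

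Explicitly, take distinct $a_1,\dots,a_N$ and put $\Gamma_{mn}=\langle a_m|a_n\rangle$. Then
$$P_N=\sum_{m,n}(\Gamma^{-1})_{mn}\,\Pi_{a_ma_n}$$
is a solution. The same Gram matrix construction gives noncommutative multi-solitons [21]. If $\Psi$ has rank one, $P_N$ describes $N$ coincident branes in the sense of [3].

### 5.2 Parallel separated D-branes

Take a map $f$ that obeys the criterion, with $\rho<\infty$ and with $K$ having nonempty interior. The sliver is an example. The product of $p+1$ Neumann factors and $25-p$ Dirichlet factors is a projector localized on a D-$p$-brane. Translating a transverse coordinate by a constant $s\in E$ replaces a state $\Phi$ by $\Phi^\eta$, with $\eta=(-s,0)$.

We first show that $A(s)=\infty$ for $s\ne0$. Otherwise Lemma 2 would give a finite-energy function equal to $s$ on $U$ and to $0$ on $(\rho,\infty)$. Its oscillation on almost every small half circle about $\rho$ would be at least $|s|$, contradicting (4.2). Thus
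$$Q^*(\eta)=A(s)=\infty .$$

Now consider two states in translates of $\mathcal A$ at different positions. After a common translation, their product is a finite sum of terms
$$W_a*\big(\Psi^\eta*W_b*\Psi^{-\eta}\big)*W_{a'},\qquad a,b,a'\in\operatorname{dom}Q,\quad Q^*(\eta)=\infty .$$
For the exponent (3.1) of the middle factor to be finite, we need $v\in\operatorname{dom}Q$. Then $Q^*(J(v+b))<\infty$ by (3.2), and so $Q^*(J(v+b)+2\eta)=\infty$.

The exponent is therefore infinite everywhere, and the product vanishes by Lemma 1(b). By Lemma 1(a), the normalized BPZ product of the two states vanishes as well.

**Theorem 4.** *Let $s_1,\dots,s_k$ be distinct transverse positions, and let $P_{N_1},\dots,P_{N_k}$ be any solutions from Theorem 3. The sum of their translates to these positions solves $\Psi*\Psi=\Psi$. Its tension is $N_1+\dots+N_k$ times that of the underlying projector.*

In [3], separated branes were superposed by choosing excitations that enforce orthogonality. Automatic orthogonality was anticipated there, and was argued for the sliver by conformal field theory methods in [6]. Theorem 4 proves it for all these surface state projectors and every regulator.

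## 6 Discussion

We close with some consequences and with the questions that remain open.

- For real surface states, left/right factorization, rank one and $f(i)=\infty$ are equivalent. The search for projectors that avoid the singular midpoint, suggested by Uhlmann [11], therefore has a definite outcome. Such projectors exist in continuous families, but all have infinite rank.

- No real squeezed projector has finite rank greater than one. A projector of rank $1<N<\infty$ cannot be a single squeezed state. It requires a sum of Gaussians, as in section 5, or insertions, as in [3].

- Our proofs use the reflection symmetry of the star square. They do not give products of two different singular Gaussians, or the determinants needed to compare their tensions. In particular, we have not removed the assumption of a common direction that [3] uses to superpose branes of different dimensions.

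- The D-brane interpretation relies on the ghost ansatz of vacuum string field theory, which we have assumed. The classification itself concerns only Witten's product and does not depend on that ansatz.
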